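\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,array}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\xref}[1]{{\rm\ref{#1}}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{theorem}
\newtheorem{mtheorem}[theorem]{}
\newtheorem{stheorem}[equation]{}
\theoremstyle{definition}
\newtheorem{say}[theorem]{}

\title[Stable conjugacy of wild subgroups]{Stable conjugacy of wild subgroups of prime order in the plane Cremona group}
\author{Claude}
\date{Autonomous unpublished manuscript}

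\begin{document}

\begin{abstract}
For a group $G$ of prime order $p$ acting on a rational surface $X$ in any
characteristic, we express $H^1(G,\Pic(X))$ through the scheme of fixed points.
In characteristic $p$ we prove that two subgroups of order $p$ of the plane
Cremona group are stably conjugate if and only if they are conjugate.
\end{abstract}
\maketitle

\section{Introduction}
Fix an algebraically closed field $\Bbbk$ of arbitrary characteristic and write
$\Cr_n(\Bbbk)$ for the group of birational self-maps of $\PP^n$. Letting a map
act trivially on extra coordinates embeds $\Cr_n(\Bbbk)$ in $\Cr_m(\Bbbk)$ for
$m\ge n$. Subgroups which become conjugate for some $m$ are called
\textit{stably conjugate}.

Let a group $G$ of prime order $p$ act on a non-singular projective rational
surface $X$. In characteristic $0$, Bogomolov and Prokhorov \cite{BP} proved
that the stable invariant $H^1(G,\Pic(X))$ equals $(\ZZ/p\ZZ)^{2g}$ when $G$
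fixes a curve of genus $g>0$. They deduced that $G$ is stably linearizable only
if it is linearizable. The computation was extended to other groups by Shinder
\cite{Shinder} and by Kresch and Tschinkel \cite{KT}. For stable
linearizability of other groups see \cite{Prokhorov-II} and \cite{TZ}.
All of this concerns characteristic $0$. Moreover, the group $H^1(G,\Pic(X))$
cannot separate two actions with the same $p$ and $g$. For involutions this
problem is pointed out in \cite[\S 6]{Prokhorov-survey}.

Our subject is the \textit{wild} case, $p=\operatorname{char}\Bbbk$. Here all
fixed curves are rational, and the role of the genus passes to the arithmetic
genus of the \emph{scheme} $X^G$ of fixed points.

\begin{mtheorem}{\bf Theorem.}\label{theorem-H1}
Let a group $G$ of prime order $p$ act faithfully on a non-singular projective
rational surface $X$ over an algebraically closed field of any characteristic.
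Then
\[
H^1(G,\Pic(X))\simeq(\ZZ/p\ZZ)^{2g},\qquad g:=\dim H^1(X^G,\OOO_{X^G}).
\]
\end{mtheorem}

The main result settles the stable conjugacy problem for wild subgroups of prime
order, including those with the same $g$.

\begin{mtheorem}{\bf Theorem.}\label{theorem-main}
Let $\operatorname{char}\Bbbk=p>0$. Let $G,\,G'\subset\Cr_2(\Bbbk)$ be subgroups
of order $p$, acting biregularly on non-singular projective models $X$ and $X'$.
The following conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $G$ and $G'$ are conjugate in $\Cr_2(\Bbbk)$;
\item[\rm(ii)] $G$ and $G'$ are stably conjugate;
\item[\rm(iii)] for some identification of $G$ with $G'$, there are dominant
equivariant rational maps $X\dashrightarrow X'$ and $X'\dashrightarrow X$, each
inducing an isomorphism between $H^1(G,\Pic(X))$ and $H^1(G,\Pic(X'))$.
\end{enumerate}
\end{mtheorem}

Thus de Jonqui\`eres, Geiser and Bertini involutions in characteristic $2$ keep
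all their moduli in every $\Cr_n(\Bbbk)$. The linearization criterion of
\cite{BP} takes the following form.

\begin{mtheorem}{\bf Corollary.}\label{corollary-main}
In the setting of \xref{theorem-H1}, let $\operatorname{char}\Bbbk=p$. If $g=0$,
the action is conjugate to a linear one on $\PP^2$. If $g>0$, it is not stably
conjugate to a linear action on any $\PP^n$.
\end{mtheorem}

Theorem \ref{theorem-main} is about subgroups. For odd $p$ it does not say which
generators of a given subgroup are stably conjugate.

Theorem \ref{theorem-H1} follows from the lattice computation of \cite{BP} once
the fixed schemes are known. For Theorem \ref{theorem-main} we represent
elements of $H^1(G,\Pic(X))$ by invariant functions modulo norms, that is, by
Brauer classes, as in \cite{KT}. We then take their first-order terms along the
fixed curves. This is an elementary variant of Kato's refined Swan conductor
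\cite{Kato}. In characteristic $p$ these terms are additive maps from a finite
group to vector spaces over $\Bbbk$. They vary with the surface, and we show
that the surface can be recovered from them.

\section{Preliminaries}
Throughout, $G=\langle\sigma\rangle$ has prime order $p$ and acts faithfully.
Surfaces with a $G$-action are non-singular, projective and rational. We write
$N$ for the norm, both on divisors and on functions. From \ref{models} on we
assume that $\operatorname{char}\Bbbk=p$, except in \ref{tame}.

\begin{say}{\bf The fixed scheme.}
Let $C$ be the largest effective divisor contained in $X^G$. The kernel of
$\OOO_{X^G}\to\OOO_C$ has finite support, so
\[
g=h^1(\OOO_C)=h^0(X,K_X+C).
\]
\begin{stheorem}{\bf Lemma.}\label{lemma-genus}
The number $g$ is an equivariant birational invariant.
\end{stheorem}
\begin{proof}
It suffices to treat the blowup $\rho:\tilde X\to X$ of an orbit, and the case
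of a free orbit is clear. Consider a fixed point with local coordinates $a,b$,
at which $C$ has multiplicity $m$. The functions $\sigma a-a$ and
\[
\sigma(b/a)-b/a=\bigl(a(\sigma b-b)-b(\sigma a-a)\bigr)/(a\cdot\sigma a)
\]
have order at least $m-1$ along the exceptional curve. Hence
$K_{\tilde X}+\tilde C-\rho^*(K_X+C)$ is effective and exceptional.
\end{proof}
\end{say}

\begin{say}{\bf Wild elements of prime order.}\label{models}
The del Pezzo surfaces below occur in the classifications \cite{DD},
\cite{DM-2} and \cite{DM-odd}; see also \cite{Dolgachev-p}. We include a proof
because we need their fixed schemes. In the equations, $a_i$ is a form of degree
$i$ in $u_0,u_1$.

\begin{stheorem}{\bf Proposition.}\label{proposition-models}
Either $\sigma$ is conjugate to $(x,y)\mapsto(x+1,y)$, and then $g=0$, or it has
one of the following models $X$.
\begin{itemize}
\item[\rm(J)] $p=2$, and $X$ is the minimal resolution of $w(w+s)=f(u_0,u_1)$ in
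$\PP(1,1,g+1,g+1)$. Here $s$ is a coordinate, $g\ge1$, and $f$ is square-free of
degree $2g+2$.
\item[\rm(G)] $p=2$, $g=3$, and $X$ is $w(w+s)=f$ in $\PP(1,1,1,2)$, where $s$
and $f$ are ternary forms of degrees $2$ and $4$.
\item[\rm(B)] $p=2$, $g=4$, and $X$ is $w(w+s)=f$ in $\PP(1,1,2,3)$, where
$s=a_1x+a_3$ and $f=x^3+a_2x^2+a_4x+a_6$.
\item[\rm(O)] $X$ is a del Pezzo surface and $(p,K_X^2,g)$ is $(3,3,1)$,
$(3,1,2)$ or $(5,1,1)$. The support of $X^G$ is a union of cuspidal integral
anticanonical curves.
\end{itemize}
In the first three cases $\sigma w=w+s$, the divisor $C$ is given by $s=0$, and
all fixed points lie on $C$. In the last three cases $\Pic(X)^G=\ZZ K_X$.
\end{stheorem}

\begin{proof}
We may assume that $X$ is an equivariant conic bundle or a del Pezzo surface
with $\rk\Pic(X)^G=1$ (see \cite{Iskovskikh}).

Consider a conic bundle. If $\sigma$ acts non-trivially on the base, the generic
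fibre descends to the quotient of the base. It has a point there by Tsen's
theorem, so $\sigma$ is conjugate to the translation. Otherwise
$\sigma\in\operatorname{PGL}_2(\Bbbk(\PP^1))$. For odd $p$ it is again conjugate
to the translation. For $p=2$ it has the form $w\mapsto f/w$, and only the class
of $f$ modulo squares matters. We get (J), or the translation, or, when
$\deg f=2$, the transposition of two coordinates $a,b$. The latter is a
translation in the coordinates $a/(a+b)$, $a+b$.

Now let $X$ be a del Pezzo surface of degree $d$. On $\PP^2$ there is an
invariant pencil of lines, and on $\PP^1\times\PP^1$ we get the transposition.
Otherwise $d\le6$ and $\Pic(X)^G=\ZZ K_X$. The orbit of a $(-1)$-curve shows
that $d\mid p$, and the action on $K_X^\perp$ shows that $p-1\mid 9-d$. Note
that $X^G\ne\varnothing$, because $\chi(\OOO_X)=1$.

If $(p,d)=(5,5)$, a fixed point lies on no $(-1)$-curve. Blowing it up and
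contracting the five $(-1)$-curves meeting the exceptional curve, we return to
$\PP^2$. If $p=2$, then $d\le2$ and $\sigma$ acts on $K_X^\perp$ as $-1$. Since
$\Aut(X)$ acts faithfully on $\Pic(X)$, it is the Geiser or the Bertini
involution, and we get (G) or (B).

In the remaining cases write $C\sim-mK_X$. The Lefschetz formula and the
residual intersection formula \cite[\S9.2]{Fulton} give
\begin{equation}\label{equation-Lefschetz}
3-\frac{9-d}{p-1}=\ell-m(m-1)d,
\end{equation}
where $\ell\ge0$, and $\ell>0$ if $C=0$. The action of $\sigma$ on the
anticanonical ring is unipotent.

If $(p,d)=(3,3)$, then $m\ge1$. So $\sigma$ fixes a plane in $\PP^3$ pointwise,
and $X$ is $w^3-u_0^2w=f(u_0,u_1,u_2)$ with $\sigma w=w+u_0$. The curve
$C=\{u_0=0\}$ is integral and purely inseparable over a line, hence cuspidal.

If $d=1$, write $X$ as $y^2=x^3+a_2x^2+a_4x+a_6$. Then $\sigma y=y$ and
$\sigma x=x+c(u_0,u_1)$. If $\sigma$ acts non-trivially on the anticanonical
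pencil, say $\sigma u_0=u_0$ and $\sigma u_1=u_1+u_0$, then all fixed points
satisfy $u_0=0$, and the function $x/u_1^2$ shows that $m\le1$. For $p=3$ this
contradicts \eqref{equation-Lefschetz}. So the equation is $y^2=x^3-c^2x+a_6$
and $C=\{c=0\}$. For $p=5$ we may take $a_2=0$. Then $c=0$, so the action on the
pencil is non-trivial. The invariant forms $a_4$, $a_6$ are divisible by $u_0$,
and $C=\{u_0=0\}$. In both cases the components of $C$ are cuspidal and contain
all fixed points.
\end{proof}
\end{say}

\begin{say}{\bf The group $\Lambda$.}\label{Lambda}
For a non-singular projective $G$-variety $V$ put
\[
\Lambda(V):=H^1(G,\Pic(V))=\ker N/(1-\sigma)\Pic(V).
\]
Let $b\in\Lambda(V)$ be the class of a divisor $D$, and let $\dv l_b=ND$. The
function $l_b$ is invariant, because $\Bbbk^*$ has no $p$-torsion. A divisor
killed by $N$ lies in the image of $1-\sigma$. Hence $b\mapsto l_b$ identifies
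$\Lambda(V)$ with
\begin{equation}\label{equation-Lambda}
\{\,l\in(\Bbbk(V)^*)^G\mid \dv l\text{ is a norm}\,\}\big/N\Bbbk(V)^*.
\end{equation}
A rational map is defined in codimension one, so dominant equivariant maps act
on these groups by pulling back functions. Thus $\Lambda$ is a birational
invariant. Clearly $\Lambda(V\times\PP^n)=\Lambda(V)$.

By moving $D$ we can make $l_b$ a unit at any given finite set of points. Two
representatives which are units at a fixed point differ by the norm of a unit.
Indeed, if $Nh$ is a unit, then locally $\dv h=(1-\sigma)\dv h_1$, and we may
replace $h$ by $h\cdot\sigma h_1/h_1$.

For a surface $X$ there is a pairing on $\Lambda(X)$,
\[
\langle D_1,D_2\rangle:=\bigl((1-\sigma)^{-1}D_1\bigr)\cdot D_2
\in\tfrac1p\ZZ/\ZZ\simeq\FF_p .
\]
It is skew-symmetric, since $(1-\sigma)^{-1}+(1-\sigma^{-1})^{-1}=1$ on
$\ker N\otimes\QQ$. It is non-degenerate, since $\ker N$ is primitive in the
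unimodular lattice $\Pic(X)$. Pulling back by an equivariant morphism of
surfaces multiplies the pairing by the degree.
\end{say}

\begin{mtheorem}{\bf Proposition.}\label{proposition-restriction}
Let $\Theta:X\times\PP^n\dashrightarrow X'\times\PP^n$ be an equivariant
birational map, where $X$ and $X'$ are surfaces and $\Lambda(X)\ne0$. Then there
is a dominant equivariant map $\Phi:X\dashrightarrow X'$ such that
$\Phi^*:\Lambda(X')\to\Lambda(X)$ is an isomorphism.
\end{mtheorem}
\begin{proof}
The map $\Theta$ identifies the finite groups $\Lambda(X)$ and $\Lambda(X')$, so
that $\Theta^*l'_b=l_b\cdot Nh_b$ for every $b$. Restrict $\Theta$ and these
equalities to $X\times\{z\}$ for a general $z$, and project to $X'$. We obtain
an equivariant map $\Phi$. Let $\phi:\tilde X\to X'$ be an equivariant
resolution of it. By \eqref{equation-Lambda}, the map
$\phi^*:\Lambda(X')\to\Lambda(\tilde X)=\Lambda(X)$ is the given isomorphism.
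As the pairing is non-degenerate, $\deg\phi\not\equiv0\pmod p$.
\end{proof}

\begin{say}{\bf Cuspidal anticanonical curves.}\label{periods}
Let $X$ be a del Pezzo surface of degree $d\le3$, so that $Q:=K_X^\perp$ is the
root lattice $\mathrm E_{9-d}$. Let $D\in|-K_X|$ be a cuspidal integral curve.
Restriction gives the \textit{period}
\[
v:Q\longrightarrow\Pic^0(D)\simeq\Bbbk,
\]
defined up to a scalar. It vanishes on no root, because a root is a difference
of two disjoint $(-1)$-curves. If $\Pic(X)^G=\ZZ K_X$ and $D\subset X^G$, then
$v$ factors through $\Lambda(X)=Q/(1-\sigma)\Pic(X)$. The next lemma is
classical (cf. \cite[\S3]{CGL}).

\begin{stheorem}{\bf Lemma.}\label{lemma-Torelli}
Let $(X,D)$ and $(X',D')$ be two such pairs. An isometry $Q\to Q'$ under which
the periods are proportional is induced, up to sign, by an isomorphism $X\to X'$.
\end{stheorem}
\begin{proof}
Up to sign, the isometry extends to the Picard lattices, preserving the
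canonical class. Choose corresponding contractions to $\PP^2$, with exceptional
curves $E_i$, $E_i'$ and classes of lines $H$, $H'$. Put $P_i=E_i\cap D$ and
$P_i'=E'_i\cap D'$. There is an isomorphism $D\to D'$ which matches the periods
and sends $P_1$ to $P_1'$. The roots $E_i-E_1$ and $H-E_1-E_2-E_3$ show that it
sends $P_i$ to $P_i'$ and $H|_D$ to $H'|_{D'}$. So the two configurations of
points in $\PP^2$ are projectively equivalent.
\end{proof}

We use two facts on Weyl groups.
\begin{itemize}
\item[(W1)] The group $\mathrm W(\mathrm E_7)$ maps onto the symplectic group of
$\mathrm E_7/2\mathrm E_7^*$, and every non-zero element of this space is the
class of a root. The group $\mathrm W(\mathrm E_8)$ maps onto the orthogonal
group of $q(\alpha)=\alpha^2/2$ on $\mathrm E_8/2\mathrm E_8$. Here the classes
with $q=1$ are those of roots, and the other non-zero classes contain vectors of
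square $-4$ (see \cite[Ch.~8]{Dolgachev-book}).
\item[(W2)] Let $(Q,p)$ be $(\mathrm E_6,3)$, $(\mathrm E_8,3)$ or
$(\mathrm E_8,5)$. The elements $\sigma$ of order $p$ of the Weyl group without
non-zero fixed vectors form one conjugacy class. The centralizer of $\sigma$,
which is the reflection group $G_{25}$, $G_{32}$ or $G_{16}$, maps onto the
symplectic group of $Q/(1-\sigma)Q^*$ (see \cite{Reeder}).
\end{itemize}
\end{say}

\section{Proof of Theorem \xref{theorem-H1}}

\begin{say}{\bf Wild case.}\label{wild}
Both sides are birational invariants, so we may use the models of Proposition
\ref{proposition-models}. For a linear action both sides vanish. For the other
models the computation of \cite[\S3]{BP} applies, since it involves only the
Picard lattice.

On a del Pezzo surface of degree $d$ it gives $|\Lambda|=p^{(9-d)/(p-1)}/d$.
This is $p^{2g}$ in each of the cases (G), (B), (O). In case (J), the surface is
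a conic bundle with $2g+2$ degenerate fibres, and $\sigma$ interchanges the
components of each of them. The computation then gives $|\Lambda|=2^{2g}$.
Since $p\Lambda=0$, the formula follows.

In case (J) a class killed by $N$ is a combination of components of fibres. So
each $l_b$ can be taken in the form
\begin{equation}\label{equation-J}
f_1/u^{\deg f_1},\qquad f_1\mid f,\quad \deg f_1\ \text{even},
\end{equation}
where $u$ is a linear form. The choices $f_1=1$ and $f_1=f$ give $b=0$.
\end{say}

\begin{say}{\bf Tame case.}\label{tame}
In characteristic $0$ the formula is Theorem 1.1 together with Corollary 1.2 of
\cite{BP}. Suppose that the characteristic is positive and different from $p$.
Since $H^2(X,\OOO_X)=H^2(X,T_X)=0$, the pair $(X,G)$ lifts to a smooth
projective scheme over the Witt vectors \cite[\S5]{Serre}. The geometric generic
fibre is a rational surface with the same $G$-module $\Pic$. The fixed scheme of
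the lifting is smooth and proper, so $g$ is the same as well. This completes the
proof of Theorem \ref{theorem-H1}.
\end{say}

\begin{proof}[Proof of Corollary \xref{corollary-main}]
The first assertion is contained in Proposition \ref{proposition-models}. The
second follows from Theorem \ref{theorem-H1} and \ref{Lambda}, because
$\Lambda(\PP^n)=0$.
\end{proof}

\section{Proof of Theorem \xref{theorem-main} for odd $p$}

\begin{say}{\bf Reduction.}\label{setup}
This paragraph applies to all $p$. If $g=0$ for one of the surfaces, each of the
three conditions says that $g=0$ for the other. Let $g>0$. The implication
(i) $\Rightarrow$ (ii) is trivial, and (ii) $\Rightarrow$ (iii) is Proposition
\ref{proposition-restriction}.

From now on we assume (iii) and take $X$, $X'$ as in Proposition
\ref{proposition-models}. Let $\Phi:X\dashrightarrow X'$ be the given map.
Objects attached to $X'$ carry a prime. We use $\Phi^*$ to identify
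$\Lambda(X')$ with $\Lambda:=\Lambda(X)$. Then $g=g'$, and the two pairings on
$\Lambda$ are proportional.
\end{say}

\begin{say}{\bf Logarithmic differentials.}
Let $p$ be odd. For $b\in\Lambda$ and a fixed point $P$, choose $l_b$ to be a
unit at $P$ and put
\[
\omega_b(P):=(d\log l_b)(P)\in T^*_PX .
\]
The operator $\sum\sigma^i=(\sigma-1)^{p-1}$ vanishes on the two-dimensional
space $T_P^*X$. So $\omega_b(P)$ does not depend on the choice of $l_b$.

\begin{stheorem}{\bf Lemma.}
Let $D\subset X^G$ be a cuspidal anticanonical curve with period $v$. There is a
non-zero section $\omega_D$ of $\Omega^1_X|_D$ such that
$\omega_b|_D=v(b)^p\omega_D$ for all $b$.
\end{stheorem}
\begin{proof}
The map $H^0(\Omega^1_X|_D)\to H^0(\Omega_D^1)$ is injective, because
$H^0(\OOO_D(-D))=0$. So we may compute in $\Omega^1_D$. Let $\tau$ be a
coordinate on the normalization of $D$ vanishing over the cusp. Represent $b$ by
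a divisor avoiding the cusp and cutting out $\sum n_i[\tau^{-1}=c_i]$ on $D$.
Up to a constant,
\[
l_b|_D=\prod(1-c_i\tau)^{pn_i}=(1-v(b)\tau)^p\,\varepsilon^p,
\]
where $v(b)=\sum n_ic_i$ and $\varepsilon$ is a unit of $\OOO_D$ at the cusp.
We have $2\tau^pd(\tau^p)=d\bigl((\tau^2)^p\bigr)=0$. Hence the image of
$\omega_b$ is the section $-v(b)^pd(\tau^p)$, supported at the cusp. For
$x=\tau^2$ and $y=\tau^3$, the only relation $2y\,dy=3x^2dx$ of $\Omega_D^1$ has
weight $6$. As $p\le5$, we get $d(\tau^p)\ne0$.
\end{proof}

Let $P$ be a general point of $D$. The fixed point $\Phi(P)$ lies on a cuspidal
anticanonical curve $D'\subset X'^G$, and
\[
v(b)^p\,\omega_D(P)=v'(b)^p\,\Phi^*\bigl(\omega_{D'}(\Phi(P))\bigr).
\]
Thus $v$ and $v'$ are proportional on $\Lambda$.

An element of the Weyl group conjugating $\sigma$ to $\sigma^i$ multiplies the
pairing by $i^{\pm1}$. By (W2), the normalizer of $G$ therefore induces all
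symplectic similitudes of $\Lambda$. So our identification of $\Lambda(X)$ with
$\Lambda(X')$ lifts to an isometry $Q\to Q'$ taking $G$ to $G'$. Lemma
\ref{lemma-Torelli} gives an isomorphism $X\to X'$. It takes $G$ to $G'$,
because $\Aut(X')$ acts faithfully on $Q'$. This proves the theorem for odd $p$.
\end{say}

\section{First-order invariants of involutions}
In the rest of the paper $p=2$. We keep the notation of \ref{setup}.

\begin{say}{\bf The branch curve.}\label{branch}
Let $Y$ be $\PP(1,1,g+1)$, $\PP^2$ or $\PP(1,1,2)$ in the cases (J), (G), (B)
respectively. Near the curve $B:=\{s=0\}$, the projection $X\to Y$ is the
quotient by $G$. The field $\Bbbk(X)$ is the Artin--Schreier extension of
$\Bbbk(Y)$ defined by $\chi:=f/s^2$. We view $\PP(1,1,2)$ as a quadric cone.
There are three types of branch curve:
\begin{itemize}
\item[(I)] $B$ is integral, and then $B\simeq\PP^1$;
\item[(II)] we are in case (B), and $s=a_1x$ after a change of $x$;
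\item[(III)] we are in case (G) with $B$ singular, or in case (B) with $a_1=0$,
so that all components of $B$ are lines.
\end{itemize}
The \textit{main component} is $B$ in type (I), and the conic $x=0$ in type
(II). On it we define a divisor $T$: it is zero in type (I), and the point
$a_1=0$ in type (II).

The pull-back $C_\Gamma$ of any component $\Gamma$ of $B$ is integral. This is
clear in case (J). In the other cases $C_\Gamma\sim-mK_X$ with $m\le3$. If it
were a double curve, its support would be anticanonical and $\Gamma$ would be a
conic. But anticanonical curves map to lines.

In case (B), a root $\alpha$ gives a $(-1)$-curve $E_\alpha\sim-K_X+\alpha$. Its
image in $Y$ is $x+x_\alpha=0$, where $x_\alpha=x_{-\alpha}$ is a binary
quadratic form. Suppose that $\alpha_1+\alpha_2+\alpha_3=0$. The divisor
$\sum E_{\alpha_i}\in|-3K_X|$ is not invariant, so after a change
$w\mapsto w+\cdots$ its equation is $w=0$. Then
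\begin{equation}\label{equation-triple}
f=(x+x_{\alpha_1})(x+x_{\alpha_2})(x+x_{\alpha_3}).
\end{equation}
We fix a subsystem $\mathrm A_8\subset\mathrm E_8$, with roots $\alpha_{ij}$,
$1\le i\ne j\le9$.
\end{say}

\begin{say}{\bf The invariants $\nu$ and $\eta$.}
Let $\Gamma$ be a component of $B$ of multiplicity $e$. Let $\OOO$ be the local
ring of $Y$ at its generic point, with maximal ideal $\mm=(t)$. In an affine
chart the local ring of $X$ along $C_\Gamma$ is $\OOO[w]$, and
\[
N(a+cw)=a^2+acs+c^2f .
\]
Since $f|_\Gamma$ is not a square, every unit of $\OOO$ is a norm modulo $\mm$.
A norm congruent to $1$ modulo $\mm$ is the norm of an element of $1+t\OOO[w]$,
and so is congruent to $1$ modulo $\mm^2$. Choosing $l_b\in1+\mm$, we obtain a
well-defined homomorphism
\[
\nu:\Lambda\longrightarrow\mm/\mm^2,\qquad b\longmapsto l_b-1 .
\]
Let $V_\Gamma$ be the $\Bbbk$-span of its image. Ratios of elements of
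$V_\Gamma$ are rational functions on $\Gamma$. Define also the exact rational
forms
\[
\eta_b:=\bigl(\nu(b)/t\bigr)^{2e}\,d\bigl((t^{2e}\chi)|_\Gamma\bigr)
\]
on $\Gamma$. They do not depend on $t$.

\begin{stheorem}{\bf Lemma.}\label{lemma-functorial}
Assume that $\nu\ne0$.
\begin{enumerate}
\item[\rm(i)] If $\Phi$ contracts $C_\Gamma$ to a point $P'$, then $\nu(b)$ is a
fixed linear function of $(d\log l_b')(P')\in T^*_{P'}X'$, and $\dim V_\Gamma=1$.
\item[\rm(ii)] Otherwise $\Gamma$ dominates a component $\Gamma'$ of $B'$, the
function $\Phi^*t'$ generates $\mm$, and $\nu=\Phi^*\nu'$. If $\Gamma\to\Gamma'$
is separable, then also $e=e'$ and $\eta_b=\Phi^*\eta'_b$.
\end{enumerate}
\end{stheorem}
\begin{proof}
(i) Take $l'_b$ with $l'_b(P')=1$. Then $\nu(b)$ is the class of
$\Phi^*l'_b-1$. It depends only on $dl'_b(P')$, because
$t^2\OOO[w]\cap\OOO=\mm^2$. Differentials of invariant functions span at most a
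line in $T^*_{P'}X'$, since otherwise $\sigma$ would act trivially.

(ii) The equality $\nu=\Phi^*\nu'$ follows from the definition, and it implies
the assertion on $t'$. Next, $\Phi^*\chi'+\chi=\rho^2+\rho$ for some
$\rho\in\Bbbk(Y)$. If the right side has a pole along $\Gamma$, its leading
coefficient is a square. In the separable case the leading coefficients of
$\chi$ and $\Phi^*\chi'$ are not squares. So $e=e'$, and these coefficients
differ by a square.
\end{proof}
\end{say}

\begin{say}{\bf Local computation.}\label{local}
Let $P\in\Gamma$ be a smooth point of $Y$. Choose a function $z$ near $P$ which
restricts to a coordinate on $\Gamma\simeq\PP^1$ vanishing at $P$. The local
ring of the scheme $2\Gamma$ at $P$ is $\OOO_P[t]/(t^2)$, where
$\OOO_P=\Bbbk[z]_{(z)}$. Every element of $\OOO_P$ is uniquely of the form
$a^2+z\gamma^2$ with $a,\gamma\in\OOO_P$. After adding a function to $w$, we
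may therefore write
\[
s\equiv ts_1,\qquad f\equiv z\varphi^2+th \pmod{t^2},
\qquad s_1,\varphi,h\in\OOO_P .
\]
Put $\delta_P:=\ord_P\varphi$. This is the delta invariant of $C_\Gamma$ at the
point over $P$. If $\delta_P>0$, then $h$ is a unit, because $X$ is smooth.

The same description holds at the vertex of the cone when $B$ is a twisted
cubic. Take a linear form $u$ independent of $a_1$, and replace $w$, $s$, $f$
by $uw/x^2$, $t=us/x^2$, $u^2f/x^4$. The scheme $2B$ is defined there by
$s^2/x^3$. In this case $s_1=1$, $\delta_P=0$, and $C$ is smooth over $P$.

Let $l_b\equiv l_0+tl_1$ be a unit at $P$, with $l_0=a^2+z\gamma^2$. Dividing by
$N(a+\gamma w/\varphi)$, we find
\begin{equation}\label{equation-nu}
\nu(b)=\frac{\lambda}{\varphi^2}\,t,\qquad
\lambda=\frac{\varphi^2l_1+s_1\varphi a\gamma+h\gamma^2}{l_0}\in\OOO_P .
\end{equation}
Put $L=L_b:=\gamma^2/l_0$ and $M:=a\gamma/l_0$, so that $L\,dz=d\log l_0$.
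The differential of the restriction to $\Gamma$ of the norm of a regular
function is divisible by $\varphi^2$. Hence $L$ modulo $\varphi^2$ depends only
on $b$, and it is additive in $b$. We have
\begin{equation}\label{equation-L}
M^2=L+zL^2,\qquad \lambda\equiv hL+s_1\varphi M\pmod{\varphi^2}.
\end{equation}
It follows that $r:=hM/\varphi$ satisfies
\begin{equation}\label{equation-AS}
(z\lambda^2+h\lambda)/\varphi^2\equiv r^2+s_1r \pmod{\OOO_P}.
\end{equation}
The first formula of \eqref{equation-L} gives $\ord M=\frac12\ord L$. Therefore
\begin{equation}\label{equation-implication}
hL+s_1\varphi M\equiv0\ \Longrightarrow\ L\equiv0 \pmod{\varphi^2}.
\end{equation}

Suppose that $\delta_P>0$, and put $\mu=\mu_P(b):=L_b(P)$. Then
$L\equiv\mu+\mu^2z$ modulo $z^2$. The first Taylor coefficients of $\lambda$ are
\begin{equation}\label{equation-Taylor}
\lambda_0=h_0\mu,\qquad \lambda_1=h_0\mu^2+h_1\mu+\kappa\sqrt{\mu}.
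\end{equation}
Here $h=h_0+h_1z+\cdots$ with $h_0\ne0$, and $\kappa$ is the coefficient of $z$
in $s_1\varphi$.

If $e=1$, then $\eta_b=(\lambda/s_1\varphi)^2dz$. On a main component put
$Z:=\sum2\delta_PP$. Its degree $2p_a(C_\Gamma)$ is $2g$ in type (I) and $4$ in
type (II). The poles of the $\eta_b$ are bounded by $Z+2T$. The square roots of
exact forms with poles bounded by a divisor $2A$ make up a complete linear
system of degree $\deg A-1$. So $V_\Gamma$ is contained in a complete system of
degree $g-1$ in type (I), and of degree $2$ in type (II).
\end{say}

\begin{say}{\bf Lines.}\label{lines}
Let $\Gamma$ be a line in type (II) or (III). Then $D=C_\Gamma$ is a cuspidal
anticanonical curve. Choose affine coordinates $(z,t)$ on $Y$ with
\[
f\equiv z^3+th(z),\qquad s\equiv ts_1(z)\pmod{t^2},\qquad h_0=1 .
\]
Here $\deg h\le3$ and $\deg s_1\le1$. In case (B), $z$ is the Weierstrass
coordinate and $t$ is the parameter of the anticanonical pencil. In case (G),
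we choose the point $z=\infty$ general. In both cases no $(-1)$-curve meets $D$
over $z=\infty$. Parametrize $D$ by $(z,w)=(u^{-2},u^{-3})$, and normalize the
period $v$ by means of $u$.

The image of a $(-1)$-curve meeting $D$ at $u=c$ has an equation
$z+c^{-2}+l_1t+\cdots$ with $l_1\in\Bbbk$. For this function, the expression
$\lambda/\varphi^2$ of \eqref{equation-nu} is regular at $z=\infty$. Its value
there is the coefficient of $z^3$ in $h$, whatever the curve. The differences of
$(-1)$-curves generate $\Lambda$. Hence $\nu(b)/t$ always vanishes at infinity,
and $\mu_0(b)=v(b)^2$. The only pole of $\nu(b)/t$ is $z=0$, so
\eqref{equation-Taylor} gives
\begin{equation}\label{equation-line}
\frac{\nu}{t}=\frac{v^2}{z^2}+\frac{v^4+h_1v^2+\kappa v}{z},\qquad \kappa=s_1(0).
\end{equation}
By (W1), $v$ is injective on $\Lambda$ in case (G). In case (B) its kernel is
totally singular for $q$, so $|v(\Lambda)|\ge16$. In particular, $v$, $v^2$,
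$v^4$ are linearly independent functions on $\Lambda$, and $\dim V_\Gamma=2$.
If $e=1$, the poles of the $\eta_b$ are bounded by a divisor of degree $4$.
\end{say}

\begin{say}{\bf Counting solutions.}\label{counting}
Let $S\subset\PP^1$ be finite. Suppose that for each $P\in S$ we are given a
coordinate $z$ and elements $\varphi\ne0$, $h$ of $\OOO_P$. Put
$n:=\sum_P\ord_P\varphi$. Let $W$ be the set of exact forms which are regular
outside $S$ and equal $(\lambda/\varphi)^2dz$, with $\lambda\in\OOO_P$, at each
$P\in S$. We make it a vector space so that the $\lambda$ are linear. Then
\[
\mathscr M:=W\oplus\bigoplus_{P\in S}\varphi^{-1}\OOO_P/\OOO_P
\]
has dimension $2n$. Call $(\eta,(r_P))\in\mathscr M$ a \textit{solution} if
\eqref{equation-AS} holds with $s_1=1$ at each $P\in S$. The solutions form a
group, and a solution is determined by $\eta$. Note that whenever $s_1$ is a
unit, we can make it $1$ by rescaling $w$.

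\begin{stheorem}{\bf Lemma.}\label{lemma-counting}
Solutions which are linearly independent over $\FF_2$ are linearly independent
over $\Bbbk$.
\end{stheorem}
\begin{proof}
The equations say that $F\xi=A\xi$, where
\[
F\xi=(z\lambda^2/\varphi^2+r^2)_P,\qquad A\xi=(h\lambda/\varphi^2+r)_P
\]
are collections of polar parts. The map $A$ is linear and $F$ is
Frobenius-linear. Separating odd and even powers of $z$, we see that $F$ is
injective. Take a shortest relation $\sum c_i\xi_i=0$, with $c_1=1$. Applying
$A$ gives $\sum c_iF\xi_i=0$, so $\sum\sqrt{c_i}\,\xi_i=0$. By minimality
$c_i=\sqrt{c_i}$ for all $i$.
\end{proof}
\end{say}

\begin{mtheorem}{\bf Lemma.}\label{lemma-main-component}
Let $\Gamma$ be a main component.
\begin{enumerate}
\item[\rm(i)] If $L_b\equiv0$ modulo $Z$, then $b=0$. In particular, $\nu$ is
injective.
\item[\rm(ii)] In type {\rm(I)}, the system $V_\Gamma$ is complete of degree $g-1$.
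\item[\rm(iii)] If $g\ge2$, then $|\mu_P(\Lambda)|>4$ for each $P\in Z$.
\end{enumerate}
\end{mtheorem}
\begin{proof}
(i) In case (J), use \eqref{equation-J}. The differential of a binary form of
even degree $m$ is a section of $\Omega^1_{\PP^1}(m)$, which has degree $m-2$.
If $0<\deg f_1\le2g$, then $df_1\ne0$ cannot vanish on $Z$.

In the other cases represent $b$ by a divisor avoiding the singular points of
$C_\Gamma$. If $L_b\equiv0$, then $\sqrt{l_b}=a+\gamma w/\varphi$ is a unit of
$C_\Gamma$ at these points. So $b$ restricts to the trivial line bundle on
$C_\Gamma\sim-mK_X$. Suppose that $b\ne0$, and choose a representative $\beta$
as in (W1). It is not effective, so
\[
h^0(C_\Gamma,\beta)\le h^1(X,\beta+mK_X)=h^1(X,-(m-1)K_X-\beta).
\]
In type (I) the class $-(m-1)K_X-\beta$ is a conic class or a pull-back of the
anticanonical class of a del Pezzo surface of degree $2$. In type (II) it is the
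class of a $(-1)$-curve, or else it has $h^0=h^2=0$ and Euler characteristic
zero. In every case $h^1=0$, a contradiction. The injectivity of $\nu$ now
follows from \eqref{equation-L} and \eqref{equation-implication}.

(ii) Apply Lemma \ref{lemma-counting} with $S$ the support of $Z$, so that
$n=g$. By (i), the solutions coming from $\Lambda\simeq\FF_2^{2g}$ span
$\mathscr M$. Hence the $\eta_b$ span $W$.

(iii) In type (I), consider $\lambda_0$, $\lambda_1$ and the coefficient of
$z^{-\delta_P}$ in $r$. These are independent linear functions on $\mathscr M$,
hence on $\Lambda$. By \eqref{equation-Taylor} and the formula for $r$, they are
additive functions of $\mu_P$. So $\dim_{\FF_2}\mu_P(\Lambda)\ge3$.

In type (II), let $b$ be the class of a root $\alpha$. It is represented by
$(x+x_\alpha)/u^2$, where $u$ is a linear form. Locally this function is a unit
representative of $b$ times the norm of an equation of $E_\alpha$. Therefore
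\begin{equation}\label{equation-root}
dx_\alpha\equiv x_\alpha L_b\,dz \pmod Z .
\end{equation}
As $dx_\alpha$ is a section of a trivial bundle, $\mu_P(b)=0$ implies that
$x_\alpha$ is a square. If $|\mu_P(\Lambda)|\le4$, the pigeonhole principle
gives distinct $i,j,k$ such that $\mu_P$ kills $\alpha_{ij}$, $\alpha_{jk}$,
$\alpha_{ki}$. By \eqref{equation-triple}, $f|_\Gamma$ is then a square, which
is false.
\end{proof}

\begin{say}{\bf Consequences.}\label{consequences}
Let $\Gamma$ be a main component and let $g\ge2$. By \eqref{equation-Taylor}
and (iii), the functions $\lambda_0$ and $\lambda_1$ on $\Lambda$ are independent
at each $P\in Z$. So some ratio of elements of $V_\Gamma$ is a local parameter
at $P$. By Lemma \ref{lemma-functorial}, $\Gamma$ maps separably onto a
component $\Gamma'$ of multiplicity one, compatibly with $\nu$ and $\eta$.

Let $\Pi$ be the least effective divisor bounding the poles of all the $\eta_b$.
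Then $Z\le\Pi\le Z+2T$, and the second inequality is an equality at the points
of $Z$.
\end{say}

\begin{mtheorem}{\bf Proposition.}\label{proposition-rigidity}
Let $g\ge2$. Suppose that $\Phi$ maps the main component $\Gamma$ birationally
onto a main component $\Gamma'$, taking $T$ to $T'$. Then it takes $Z$ to $Z'$,
it induces an isomorphism of schemes $2\Gamma\to2\Gamma'$, and
$L_b\equiv L'_b$ modulo $Z$ for all $b$.
\end{mtheorem}
\begin{proof}
Identify $\Gamma$ with $\Gamma'$. Since $\Pi=\Pi'$ and $T=T'$, we have $Z=Z'$.
Fix a point $P$ and choose $z$, $z'$ with the same restriction to $\Gamma$.
Modulo $t^2$ we have
\[
\Phi^*t'=Jt,\qquad \Phi^*z'=z+\beta t,\qquad J,\beta\in\Bbbk(z).
\]
The compatibility with $\nu$ and $\eta$ gives $\varphi/s_1=\varphi'/(s_1'J)$.
So $J$ is a unit at $P$. After rescaling $t'$ and $w'$ by units, we may assume
that $J=1$, $s_1=s_1'$ and $\varphi=\varphi'$. Then $\lambda=\lambda'$ for every
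$b$. The polar part of $\Phi^*\chi'+\chi$ along $\Gamma$ is
$(\beta\varphi^2+h+h')/(s_1^2t)$. A function $\rho^2+\rho$ has no simple pole, so
\[
\beta=(h+h')/\varphi^2 .
\]

We claim that $\beta$ is regular at $P$. This is clear if $P\notin Z$. Let
$P\in Z$. Adding the equations \eqref{equation-AS} for $X$ and $X'$ gives
\[
\beta\lambda\equiv(r+r')^2+s_1(r+r')\pmod{\OOO_P}.
\]
Suppose that $\beta=c_0z^{-j}+c_1z^{1-j}+\cdots$ with $c_0\ne0$ and $j>0$.
Taking $b$ with $\lambda_0\ne0$, we see that $j=2m$ is even. For any $b$, the
pole of $r+r'$ has order at most $m$, and the coefficient of $z^{-m}$ is
$\sqrt{c_0\lambda_0}$. The coefficients of $z^{1-2m}$ now give
\[
c_0\lambda_1+c_1\lambda_0=c_2\sqrt{\lambda_0},
\]
where $c_2$ does not depend on $b$ and is zero if $m>1$. By
\eqref{equation-Taylor} this is an equation of degree $4$ for $\sqrt{\mu_P(b)}$.
That contradicts Lemma \ref{lemma-main-component}(iii), and the claim follows.

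Thus $2\Gamma\to2\Gamma'$ is an isomorphism at $P$, and $h\equiv h'$ modulo
$\varphi^2$. For the last assertion, apply \eqref{equation-implication} to
$L+L'$ and $M+M'$.
\end{proof}

\section{Proof of Theorem \xref{theorem-main} for $p=2$}
Condition (iii) is symmetric. So we may assume that the type of $X'$ does not
precede that of $X$ in the list (I), (II), (III). The two pairings on $\Lambda$
coincide.

\begin{say}{\bf Genus one.}
Both surfaces are as in (J), and $Z=2P$. The space $V_B$ is a line, so
$\nu(b)=\mu_P(b)\nu_0$ with $\nu_0\ne0$. The same holds for $X'$, with $Z'=2P'$.

We claim that $\mu_P$ and $\mu'_{P'}$ are proportional. If $C$ is not
contracted, this follows from Lemma \ref{lemma-functorial}(ii). Otherwise we use
part (i) of that lemma. At the cusp of $C'$ we have
$d\log l'_b=\mu'_{P'}(b)\,dz'$, which again gives the claim. At a smooth point
of $C'$, normalize $w'$ to vanish there. The differentials of invariant
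functions are multiples of $ds'$, and $d\log N(1+cw')=c\,ds'$. So we can make
$d\log l_b'$ vanish at this point. As $\nu\ne0$, the curve $C$ is not contracted
to it.

Choose an affine coordinate on $B$ with $P=\infty$, and let $c_1,\dots,c_4$ be
the roots of $f$. The vanishing of $df$ at $P$ means that $\sum c_i=0$. By
\eqref{equation-J}, the values of $\mu_P$ are the sums $c_i+c_j$. So the set of
roots is a translate of $\mu_P(\Lambda)$. Hence $f$ and $f'$ are projectively
equivalent, and the involutions are conjugate.
\end{say}

\begin{say}{\bf Type (I) with $g\ge2$.}
The curve $B$ dominates a component $\Gamma'$ with $\dim V_{\Gamma'}=g$. In
types (II) and (III) every component has $\dim V_{\Gamma'}<g$. So $X'$ is of
type (I). The system $V_B$ is very ample, so $B\to B'$ is birational.
Proposition \ref{proposition-rigidity} gives an isomorphism $2B\to2B'$.

These schemes are ribbons in the sense of \cite{BE}, and we recover $Y$ from
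their canonical maps. In case (G), $2B$ is a plane quartic. In case (B), it is
the intersection of $Y\subset\PP^3$ with a cubic, and $Y$ is the only quadric
containing it. Both are embedded by their complete canonical systems. In case
(J),
\[
2B=\operatorname{Spec}_{\PP^1}\bigl(\OOO\oplus\OOO(-g-1)\bigr),
\]
and the canonical map is the projection to $\PP^1$ followed by an embedding. So
this case is distinguished from the other two, and every isomorphism of such
ribbons comes from an isomorphism of line bundles. In all cases $2B\to2B'$
extends to an isomorphism $\psi:Y\to Y'$.

The maps $\psi$ and $\Phi$ agree modulo $t^2$. Hence $\psi^*t'^2\equiv\Phi^*t'^2$
modulo $t^4$, and $\psi^*\chi'+\Phi^*\chi'$ has no pole along $B$. It follows
that the Artin--Schreier cover defined by $\psi^*\chi'+\chi$ is unramified in
codimension one. By purity it splits over $\PP^2$, and the standard map
$\PP^2\to Y$ has odd separable degree. So the cover is trivial, and $\psi$ lifts
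to an equivariant birational map $X\dashrightarrow X'$.
\end{say}

\begin{say}{\bf Type (II).}
Let $\Gamma$ be the conic and let $\Gamma'$ be its image. Note that
$x_\alpha\ne0$ for every root, because $C_\Gamma$ is integral.

\smallskip\noindent
\textit{Step 1. If $Z=2P_1+2P_2$ with $P_1\ne P_2$, then $\mu_{P_1}$ and
$\mu_{P_2}$ are not proportional.}
Suppose that they are. Together they determine $L$ modulo $Z$, so both are
injective by Lemma \ref{lemma-main-component}(i). We use \eqref{equation-root}.
If $dx_\alpha=0$, then the square $x_\alpha$ vanishes at $P_1$ and $P_2$, which
is impossible. So $x_\alpha(P_i)\ne0$, and the ratio
$x_\alpha(P_1)/x_\alpha(P_2)$ does not depend on $\alpha$.

Consider a conic bundle on $X$, given by a function $y$ whose divisor is the
difference of two degenerate fibres. Then $Ny$ takes the same value at the two
points of $X$ over $P_1$ and $P_2$. So does $y$, because $Ny=y^2$ at fixed
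points. These two points lie on no $(-1)$-curve. Under a contraction
$X\to\PP^2$, their images are therefore distinct and collinear with each of the
eight centres. This is absurd.

\smallskip\noindent
\textit{Step 2. The map $\Gamma\to\Gamma'$ is birational.}
The map given by $V_\Gamma$ has degree at most $2$ and factors through $\Gamma'$.
Suppose that $\Gamma\to\Gamma'$ has degree $2$. It is separable, so it has a
covering involution $\iota$, which preserves $\Pi$. By \ref{consequences} and
Step 1, $\iota$ moves every point of $Z$ out of $Z$. But the part of $\Pi$ on
$Z$ has degree at least $4$, and the rest has degree at most $2$. This is a
contradiction.

\smallskip\noindent
\textit{Step 3. The curve $\Gamma'$ is a conic and $T=T'$.}
If $\Gamma'$ is a line, then $\deg\Pi\le4$. So $\Pi=Z$ and $T\notin Z$. If
$\Gamma'$ is a conic and $T\ne T'$, every point differs from $T$ or from $T'$.
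In both cases, at each point of $\Pi$ one of the two surfaces provides an
equation \eqref{equation-AS} with $s_1=1$, for which $2\ord\varphi$ is the
multiplicity of $\Pi$. Since $b\mapsto\eta_b$ is injective, Lemma
\ref{lemma-counting} gives $8=\dim\Lambda\le\deg\Pi\le6$. This is absurd.

\smallskip\noindent
\textit{Step 4. Recovering the equation.}
Identify $\Gamma$ and $\Gamma'$, so that both surfaces are written with the same
variables $u_0,u_1$. By Proposition \ref{proposition-rigidity}, $Z=Z'$ and
$L_b\equiv L_b'$. The quadratic forms $q$ and $q'$ on $\Lambda$ have the same
polar form, so $q+q'$ is linear. After renumbering, we may assume that $q+q'$
kills $\alpha_{ij}$ for $i,j\le5$. The classes of these roots are then classes
of roots on both surfaces. Let $x_{ij}$ and $x'_{ij}$ be the corresponding
quadratic forms.

By \eqref{equation-root}, $d(x_{ij}x'_{ij})$ vanishes on $Z$. It is a section of
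a bundle of degree $2$, so $x_{ij}x'_{ij}$ is a square. If the two forms were
not proportional, they would be squares without a common zero. Then
\eqref{equation-root} would give $L\equiv0$, contrary to Lemma
\ref{lemma-main-component}(i). Thus $x'_{ij}=c_{ij}x_{ij}$ with
$c_{ij}=c_{ji}\in\Bbbk^*$.

By \eqref{equation-triple}, $d(x_{ij}x_{jk}x_{ki})=da_6\ne0$ does not depend on
the triple. The same holds on $X'$. So $c_{ij}c_{jk}c_{ki}$ does not depend on
the triple. Comparing the triples $123$, $124$ with $134$, $234$ gives
$c_{12}^2=c_{34}^2$. Likewise $c_{ij}=c_{kl}$ for any two disjoint pairs. As
there are five indices, all the $c_{ij}$ are equal. After rescaling the
coordinates on $X'$ we have $x_{ij}=x_{ij}'$.

Let $f_{123}$ and $f_{124}$ be the products \eqref{equation-triple} for the
indicated triples. They are the same for both surfaces. The two corresponding
choices of $w$ on $X$ both vanish on $E_{\alpha_{12}}$. So they differ by
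$m\cdot(x+x_{12})$, where $m$ is a non-zero linear form. Hence
\[
f_{123}+f_{124}=m^2(x+x_{12})^2+a_1xm(x+x_{12}).
\]
Setting $x=0$ determines $m$, and then the identity determines $a_1$. The same
identity holds on $X'$, so $a_1=a_1'$. Both surfaces are therefore given by
$w(w+a_1x)=f_{123}$, with the same involution.
\end{say}

\begin{say}{\bf Type (III).}
Now all components of $B$ and $B'$ are lines. We use the notation of
\ref{lines}. In case (B) the constants in \eqref{equation-line} can be read off
from the period.

\begin{stheorem}{\bf Lemma.}\label{lemma-q}
In case {\rm(B)}, write $v=\langle\epsilon,\cdot\,\rangle$ with
$\epsilon\in\Lambda\otimes\Bbbk$. Then $h_1=q(\epsilon)$. Moreover, if
$|v(\Lambda)|=16$, then $\kappa=0$.
\end{stheorem}
\begin{proof}
Contract disjoint $(-1)$-curves $E_1,\dots,E_8$ to get $\PP^2$. Let $u=c$ be the
flex of the image of $D$. Let $u=c+\epsilon_i$, $1\le i\le9$, be the base points
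of the pencil of cubics. The last one is the base point $u=0$ of $|-K_X|$, and
$\sum\epsilon_i=0$. The roots $E_i+K_X$ span a sublattice $\mathrm A_8$ of index
$3$, and $v(E_i+K_X)=\epsilon_i+\epsilon_9$. This identifies
$\Lambda\otimes\Bbbk$ with the hyperplane of vectors with zero sum in $\Bbbk^9$.
The pairing becomes the standard one, and $\epsilon=(\epsilon_i)$. The form $q$
becomes $e_2$, where $e_j$ denotes the elementary symmetric function.

Let $\mathfrak n=(z,w)$ be the maximal ideal of the cusp in $X$. By the equation
of $X$,
\[
(w^2+z^3)/t\equiv1+h_1z+\kappa w\pmod{\mathfrak n^2}.
\]
There are affine coordinates $\xi,\zeta$ on $\PP^2$ whose restrictions to $D$ are
\[
(u+c)^{-2}=\frac{z}{1+c^2z},\qquad (u+c)^{-3}=\frac{w+cz^2}{(1+c^2z)^2}.
\]
Substituting these expressions in $\zeta^2+\xi^3$ gives $(w^2+z^3)/(1+c^2z)^4$.
Changing them by multiples of $w^2+z^3$ changes the result by an element of
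$(w^2+z^3)\mathfrak n^2$. So $(\zeta^2+\xi^3)/t\equiv(w^2+z^3)/t$ modulo
$\mathfrak n^2$. But $(\zeta^2+\xi^3)/t$ is the equation of another cubic of the
pencil. On $D$ it is therefore
\[
\prod_i\Bigl(1+\frac{\epsilon_i}{u+c}\Bigr)
\equiv1+e_2(\epsilon)z+e_3(\epsilon)w\pmod{\mathfrak n^2}.
\]
Hence $h_1=q(\epsilon)$ and $\kappa=e_3(\epsilon)=\sum\epsilon_i^3$.

If $|v(\Lambda)|=16$, then $\ker v$ is a Lagrangian subspace of $\Lambda$. Both
$(\epsilon_i)$ and $(\epsilon_i^2)$ are orthogonal to it, so they lie in
$(\ker v)\otimes\Bbbk$. Their product $\sum\epsilon_i^3$ is then zero.
\end{proof}

Choose a line $\Gamma\subset B$, of odd multiplicity $e$ in case (B). By Lemma
\ref{lemma-functorial} it dominates a line $\Gamma'$. By \eqref{equation-line},
\[
\Bbbk v^2+\Bbbk(v^4+\kappa v)=\Bbbk v'^2+\Bbbk(v'^4+\kappa'v')
\]
as spaces of functions on $\Lambda$. Write $v'^2=c_1(v^4+\kappa v)+c_2v^2$, and
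suppose that $c_1\ne0$. Since $v'^4+\kappa'v'$ lies in the same space,
$\sqrt v$ satisfies an equation of degree $16$. If $\kappa=0$, then $v$
satisfies an equation of degree $8$. The first is impossible in case (G), where
$v$ takes $64$ values. In case (B) it forces $|v(\Lambda)|=16$. Then $\kappa=0$
by Lemma \ref{lemma-q}, and the second is impossible. So $c_1=0$, and after
rescaling we may assume that $v=v'$.

In case (G), (W1) lifts our identification of $\Lambda(X)$ with $\Lambda(X')$ to
an isometry $Q\to Q'$. By Lemma \ref{lemma-Torelli}, $X\simeq X'$.

In case (B), write $\Phi^*t'\equiv Jt$ and view $z'$ as a function on $\Gamma$.
The coefficients of $v^4$ and $v^2$ in \eqref{equation-line} give
\[
z'=\frac z{1+cz},\qquad J=\frac1{1+cz},\qquad c=h_1+h_1' .
\]
In particular $\Gamma\to\Gamma'$ is separable, so $e=e'$ and
$\eta_b=\Phi^*\eta_b'$. Since $a_1=a_1'=0$, the leading term of $\chi$ is a
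constant multiple of $z^3/t^{2e}$, and similarly for $\chi'$. Therefore $z^2dz$
is a constant multiple of
\[
J^{-2e}z'^2dz'=(1+cz)^{2e-4}z^2dz .
\]
As $e\ne2$, we get $c=0$. By Lemma \ref{lemma-q}, $q(\epsilon)=q'(\epsilon)$.

On $\Lambda\otimes\Bbbk$ we have $q'=q+\langle b_0,\cdot\,\rangle^2$ for some
$b_0\in\Lambda$. Thus $v(b_0)=0$. The two forms have the same Arf invariant, so
$q(b_0)=0$. The transvection $b\mapsto b+\langle b,b_0\rangle b_0$ therefore
takes $q$ to $q'$ and preserves $v$. By (W1) it lifts to an isometry $Q\to Q'$,
and Lemma \ref{lemma-Torelli} gives $X\simeq X'$.

Any isomorphism respects the Geiser or the Bertini involution. This completes
the proof of Theorem \ref{theorem-main}.
\end{say}

\begin{thebibliography}{CGL07}

\bibitem[BE95]{BE}
D. Bayer and D. Eisenbud.
\newblock Ribbons and their canonical embeddings.
\newblock {\em Trans. Amer. Math. Soc.}, 347:719--756, 1995.

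\bibitem[BP13]{BP}
F. Bogomolov and Yu. Prokhorov.
\newblock On stable conjugacy of finite subgroups of the plane Cremona group, I.
\newblock {\em Cent. Eur. J. Math.}, 11:2099--2105, 2013. arXiv:1306.3045.

\bibitem[CGL07]{CGL}
E. Colombo, B. van Geemen, and E. Looijenga.
\newblock Del Pezzo moduli via root systems.
\newblock arXiv:math/0702442, 2007.

\bibitem[Dol08]{Dolgachev-p}
I. Dolgachev.
\newblock On elements of order $p^s$ in the plane Cremona group over a field of
characteristic $p$.
\newblock arXiv:0811.1390, 2008.

\bibitem[Dol12]{Dolgachev-book}
I. Dolgachev.
\newblock {\em Classical algebraic geometry: a modern view}.
\newblock Cambridge University Press, 2012.

\bibitem[DD17]{DD}
I. Dolgachev and A. Duncan.
\newblock Automorphisms of cubic surfaces in positive characteristic.
\newblock arXiv:1712.01167, 2017.

\bibitem[DM22]{DM-2}
I. Dolgachev and G. Martin.
\newblock Automorphisms of del Pezzo surfaces in characteristic 2.
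\newblock arXiv:2209.09082, 2022.

\bibitem[DM23]{DM-odd}
I. Dolgachev and G. Martin.
\newblock Automorphisms of del Pezzo surfaces in odd characteristic.
\newblock arXiv:2303.16170, 2023.

\bibitem[Ful98]{Fulton}
W. Fulton.
\newblock {\em Intersection theory}.
\newblock Springer-Verlag, Berlin, second edition, 1998.

\bibitem[Isk80]{Iskovskikh}
V.~A. Iskovskikh.
\newblock Minimal models of rational surfaces over arbitrary fields.
\newblock {\em Math. USSR-Izv.}, 14:17--39, 1980.

\bibitem[Kat89]{Kato}
K. Kato.
\newblock Swan conductors for characters of degree one in the imperfect residue
field case.
\newblock {\em Contemp. Math.}, 83:101--131, 1989.

\bibitem[KT22]{KT}
A. Kresch and Yu. Tschinkel.
\newblock Cohomology of finite subgroups of the plane Cremona group.
\newblock arXiv:2203.01876, 2022.

\bibitem[Pro13]{Prokhorov-II}
Yu. Prokhorov.
\newblock On stable conjugacy of finite subgroups of the plane Cremona group, II.
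\newblock arXiv:1308.5698, 2013.

\bibitem[Pro21]{Prokhorov-survey}
Yu. Prokhorov.
\newblock Finite groups of birational transformations.
\newblock arXiv:2108.13325, 2021.

\bibitem[Ree11]{Reeder}
M. Reeder.
\newblock Elliptic centralizers in Weyl groups and their coinvariant
representations.
\newblock {\em Represent. Theory}, 15:63--111, 2011.

\bibitem[Ser10]{Serre}
J.-P. Serre.
\newblock Le groupe de Cremona et ses sous-groupes finis.
\newblock {\em Ast\'erisque}, 332:75--100, 2010. S\'eminaire Bourbaki, exp. 1000.

\bibitem[Shi16]{Shinder}
E. Shinder.
\newblock The Bogomolov--Prokhorov invariant of surfaces as equivariant
cohomology.
\newblock arXiv:1604.01991, 2016.

\bibitem[TZ26]{TZ}
Yu. Tschinkel and Zh. Zhang.
\newblock Universal torsors over quartic del Pezzo surfaces and stable
rationality.
\newblock arXiv:2608.20029, 2026.

\end{thebibliography}
\end{document}
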